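\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Sep}{\mathsf{Sep}}
\newcommand{\Ext}{\mathsf{PPTBExt}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fr}{\mathfrak r}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title[Dimension thresholds for extendibility hierarchies]{Entanglement witnesses and extendibility hierarchies:\\ the exact dimension thresholds}
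\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Doherty, Parrilo and Spedalieri (DPS) asked whether every entanglement witness is certified at some finite level of their hierarchy. Gulati, Nechita and Park found counterexamples on $\C^m\otimes\C^n$ for $m\geq5$ and $n\geq6$. We settle the question in \emph{every} pair of dimensions $m,n\geq 2$. When the second system is extended, all witnesses are certified if and only if $n=2$ or $(m,n)=(2,3)$. When both systems are extended, they are all certified if and only if one system is a qubit. For the complete graph hierarchy on bosonic states, they are all certified if and only if the local dimension is at most three.

The counterexamples are explicit and live in dimensions $3\otimes3$, $2\otimes4$ and $4\vee4$. The first two are obstructed at a \emph{non-real} point of the complexified zero set of the witness. The positive result for a qubit follows from a recent matrix Positivstellensatz on the sphere. The positive result for two bosonic qutrits comes from a sum-of-squares criterion for functions whose Hessian has corank at most two, which we prove here.
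\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A bipartite state is entangled exactly when some \emph{block-positive} operator, called an entanglement witness, has negative expectation in it \cite{HHH96}. Block-positive operators are the Choi matrices of positive maps. In dimensions $2\otimes2$ and $2\otimes3$ they are all decomposable \cite{Wor76a}, so their positivity has a simple algebraic explanation. The \emph{DPS hierarchy} \cite{DPS04} offers such explanations in higher dimensions. Its levels consist of the states with larger and larger PPT bosonic extensions. A witness is nonnegative on a given level precisely when its associated form, multiplied by a power of the norm, is a \emph{sum of squares} (SOS) \cite{DPS04,FF21}.

Every witness in the interior of the block-positive cone has such a certificate \cite[Theorem 2]{DPS04}. For the boundary, which contains all optimal witnesses, the following was left open in \cite[Section VI]{DPS04}:
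\begin{center}
\emph{Does every block-positive operator have a certificate at some finite level?}
\end{center}
Gulati, Nechita and Park \cite[Section 8]{GNP25} showed that the answer is negative on $\C^m\otimes\C^n$ when $m\geq5$ and $n\geq6$. They reached the same conclusion for the \emph{complete graph} hierarchy on $\C^n\vee\C^n$ when $n\geq6$. Their witnesses are lifted from copositive matrices that escape Parrilo's hierarchy \cite{LV23}. No such matrix has size five or less \cite{SV24}, so this source of examples stops there. The link between the quantum and the polynomial hierarchies was developed further in \cite{BL25,GNPe26}.

A related line of work concerns a \emph{fixed} level. Fawzi \cite{Faw21} proved that no level is exact when $mn>6$. Zeiss and Berta \cite{ZB26} recently determined the order of the worst-case error of each level, with lower bounds obtained from locally filtered witnesses. In these statements the witness may depend on the level, so they do not decide the question above. Indeed, we shall see that in dimension $4\otimes2$ every witness has a certificate although no level is exact. We address three questions:
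\begin{enumerate}
\renewcommand{\labelenumi}{\boxed{{\rm Q}\arabic{enumi}}}
\setlength{\itemsep}{.4em}
\item In which dimensions does the DPS hierarchy certify every witness?
\item What is gained by extending both systems?
\item In which dimensions does the complete graph hierarchy certify every bosonic witness?
\end{enumerate}

Call a hierarchy \emph{exhaustive} if every witness is nonnegative on one of its levels (see Definition \ref{def:exhaustive}). Our main result answers all three questions.

\begin{theorem}\label{thm:main}
Let $m,n\geq2$.
\begin{enumerate}
\item The DPS hierarchy on $\C^m\otimes\C^n$, with the second system extended, is exhaustive if and only if $n=2$ or $(m,n)=(2,3)$.
\item The two-sided hierarchy on $\C^m\otimes\C^n$ is exhaustive if and only if $\min(m,n)=2$.
\item The complete graph hierarchy on $\C^n\vee\C^n$ is exhaustive if and only if $n\leq3$.
\end{enumerate}
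\end{theorem}

The proof has four parts.
\begin{itemize}\setlength{\itemsep}{.4em}
\item \underline{Two qutrits}: Theorem \ref{thm:33} gives a $3\otimes3$ witness with no certificate, even when both systems are extended. It is an arbitrarily small local filtering of a witness certified at the second level.
\item \underline{A qubit and a ququart}: Theorem \ref{thm:24} gives a $2\otimes4$ witness that no extension of the ququart can certify.
\item \underline{Extensions of a qubit}: Theorem \ref{thm:qubit} shows that extending a qubit certifies every witness. This is a direct application of a theorem of Dritschel, Klep, McCullough and Vol\v{c}i\v{c} \cite{DKMV26}. Together with the previous two points it answers \boxed{{\rm Q}1} and \boxed{{\rm Q}2}.
\item \underline{Bosonic witnesses}: Theorem \ref{thm:bos3} shows that every nonnegative form of bidegree $(2,2)$ on $\C^3$ has a certificate, with no assumption on its zero set. Proposition \ref{prop:bos4} gives a counterexample on $\C^4$. This answers \boxed{{\rm Q}3}.
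\end{itemize}

Several ideas come from earlier work. The examples of \cite{LV23} used in \cite{GNP25} are obtained by adding an unused variable to a form that is not SOS, a device that goes back to Straus (see \cite{Ben22}). We use it in Proposition \ref{prop:bos4}. It costs one dimension, so it cannot reach $3\otimes3$ or $2\otimes4$. There we look instead at non-real points of the Zariski closure of the zero set. That such points can obstruct sums of squares was shown by Benoist \cite{Ben22} for real polynomials in three variables. Our Hessian criterion rests on Scheiderer's theory of sums of squares in local rings \cite{Sch01,Sch06}.

Section \ref{sec:prelim} fixes the definitions and recalls the SOS description of the dual cones. Section \ref{sec:counter} contains the two minimal counterexamples. Section \ref{sec:qubit} treats qubit extensions and completes parts (1) and (2) of Theorem \ref{thm:main}. Part (3) is proved in Section \ref{sec:bosonic}.

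\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
The standard basis of $\C^n$ is $e_0,\dots,e_{n-1}$, and $\mathrm i$ is the imaginary unit. We write $\vee^r\C^n$ for the symmetric subspace of $(\C^n)^{\otimes r}$ and $\mathcal C^\circ$ for the dual of a cone $\mathcal C$.

Our polynomials depend on complex vectors and on their conjugates. A polynomial is \emph{SOS} if it is a finite sum $\sum_k|g_k|^2$ with polynomials $g_k$. It is \emph{multihomogeneous} if it is homogeneous separately in each vector and in each conjugate vector.

To \emph{polarize} a polynomial is to replace $\bar v,\bar w$ by independent variables $\hat v,\hat w$. Polynomial identities survive polarization. The conjugate of $g(w,\bar w)$ polarizes to
\[
\bar g(w,\hat w)=\overline{g(\overline{\hat w},\bar w)}.
\]
For a Hermitian form $N$, the polarized value $N(e_i,e_j)$ is the coefficient of $w_i\bar w_j$.

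To a Hermitian operator $W$ on $\C^m\otimes\C^n$ we attach the forms
\[
p_W(v,w)=\la v\otimes w|W|v\otimes w\ra,\qquad f_W(x)=p_W(x,x)\quad(\text{if }m=n).
\]
Every real-valued form of degree one in each of $v,\bar v,w,\bar w$ is some $p_W$. Every real-valued form of bidegree $(2,2)$ in $(x,\bar x)$ is some $f_W$. We have
\[
W\in\Sep(\C^m\otimes\C^n)^\circ\iff p_W\geq0,\qquad W\in\Sep(\C^n\vee\C^n)^\circ\iff f_W\geq0,
\]
and we call all such operators witnesses.

\subsection{Extendibility hierarchies}
Let $\Ext^{(r,s)}_{m,n}$ be the cone of marginals on $\C^m\otimes\C^n$ of positive semidefinite operators that are supported on $\vee^r\C^m\otimes\vee^s\C^n$ and are PPT across every bipartition of the $r+s$ systems. The \emph{DPS hierarchy} consists of the levels $(1,s)$, and the \emph{two-sided hierarchy} of all the levels $(r,s)$.

Let $\Ext_n^{(\mathcal K_r)}$, $r\geq2$, be the cone of two-body marginals of positive semidefinite operators that are supported on $\vee^r\C^n$ and are PPT across every bipartition. These cones form the \emph{complete graph hierarchy}.

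\begin{definition}\label{def:exhaustive}
A witness is \emph{certified} by a hierarchy if it belongs to the dual cone of some level. The hierarchy is \emph{exhaustive} if it certifies every witness.
\end{definition}

For the DPS hierarchy, exhaustiveness is thus the equality $\Sep(\C^m\otimes\C^n)^\circ=\bigcup_{s}(\Ext^{(1,s)}_{m,n})^\circ$. The next lemma is known \cite{DPS04,FF21,GNP25,BL25,ZB26}; we recall the argument.

\begin{lemma}\label{lem:dual}
For a Hermitian operator $W$,
\begin{align*}
W\in(\Ext^{(r,s)}_{m,n})^\circ&\iff\|v\|^{2r-2}\|w\|^{2s-2}p_W(v,w)\text{ is SOS},\\
W\in(\Ext^{(\mathcal K_r)}_n)^\circ&\iff\|x\|^{2r-4}f_W(x)\text{ is SOS}.
\end{align*}
Moreover, a multihomogeneous SOS polynomial is a sum $\sum_k|g_k|^2$ with every $g_k$ multihomogeneous.
\end{lemma}
\begin{proof}
We treat the first case; the second is the same with one vector variable. Suppose $\sum_k|g_k|^2$ has degree $r$ in each of $v,\bar v$ and degree $s$ in each of $w,\bar w$. Terms of highest or lowest degree cannot cancel, so each $g_k$ is homogeneous of degree $r$ in $(v,\bar v)$ and $s$ in $(w,\bar w)$. Averaging over the phases of $v$ and $w$ removes the cross terms between different multidegrees. This proves the last claim.

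Now associate with a Hermitian operator $Z$ the form $\la v^{\otimes r}w^{\otimes s}|Z|v^{\otimes r}w^{\otimes s}\ra$. This form determines, and is determined by, the compression of $Z$ to $V=\vee^r\C^m\otimes\vee^s\C^n$. The squared moduli of multihomogeneous polynomials of the above degrees are exactly the forms of partial transposes of rank one positive operators. Hence the positive PPT operators on $V$ make up the dual of the SOS cone, which is closed. Apply the bipolar theorem to $Z=W\otimes I$.
\end{proof}

\begin{remark}\label{rmk:ops}
We use two consequences repeatedly.
\begin{enumerate}
\item \emph{Filters.} Let $S,T$ be invertible matrices. The form $p(Sv,Tw)$ is certified at level $(r,s)$ if and only if $\|S^{-1}v\|^{2r-2}\|T^{-1}w\|^{2s-2}p(v,w)$ is SOS.
\item \emph{Embeddings.} A witness that is not certified stays so when it is extended by zero to larger spaces, since any certificate restricts to the original variables.
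\end{enumerate}
\end{remark}

\section{Witnesses without certificates in minimal dimensions}\label{sec:counter}

Both proofs in this section follow the same plan. The squares in a certificate vanish on the zero set of the witness, and hence on its complexification. We find a non-real point where this forces the sum of squares to vanish to a higher order than the witness does. A local filter ensures that the multiplier is nonzero at that point.

\subsection{Two qutrits}
For $v,w\in\C^3$, let
\begin{equation}\label{eq:p33}
\begin{split}
p(v,w)={}&|v_0|^2\big(|w_1|^2+|w_2|^2\big)+2|w_0|^2\big(|v_1|^2+|v_2|^2\big)\\
&-2\Re\big[v_0\bar w_0(\bar v_1w_1+\bar v_2w_2)+\bar v_0\bar w_0(v_1w_2-v_2w_1)\big].
\end{split}
\end{equation}
The corresponding map has a block structure similar to that of Robertson's map \cite{Rob85}. Expanding the squares shows that, for $x,y\in\C^2$,
\begin{equation}\label{eq:chart}
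p\big((1,x),(1,y)\big)=|y_1-x_1+\bar x_2|^2+|y_2-x_2-\bar x_1|^2.
\end{equation}
By homogeneity and continuity, $p\geq0$.

\begin{theorem}\label{thm:33}
Let $N_A,N_B$ be Hermitian forms on $\C^3$ with $N_A(e_1,e_2)\neq0$ and $N_B(e_1,e_2)\neq0$. Then $N_A(v)^rN_B(w)^s\,p(v,w)$ is not SOS for any $r,s\geq0$.

In particular, let $T_tv=(v_0,v_1+tv_2,v_2)$ with $t\in\R\setminus\{0\}$. The witness with form $p(T_tv,T_tw)$ is not certified by the two-sided hierarchy.
\end{theorem}
\begin{proof}
Consider the point $z=(v,\hat v,w,\hat w)=(e_1,e_2,e_1,e_2)$. Let $g$ be a multihomogeneous polynomial that vanishes on the zero set of $p$. We claim that its polarization satisfies $g(z)=0$ and $dg(z)=0$.

First, $p$ vanishes whenever $v_0=w_0=0$. So $g$ vanishes on the subspace $\{v_0=\hat v_0=w_0=\hat w_0=0\}$, which contains $z$. Thus $g(z)=0$, and $dg(z)$ involves only the four coordinates $v_0,\hat v_0,w_0,\hat w_0$.

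Second, \eqref{eq:chart} gives, for all $x,\hat x\in\C^2$,
\[
g\big((1,x),\ (1,\hat x),\ (1,x_1-\hat x_2,x_2+\hat x_1),\ (1,\hat x_1-x_2,\hat x_2+x_1)\big)=0.
\]
Take $x=(\alpha/\epsilon,0)$ and $\hat x=(0,\beta/\epsilon)$, where $\alpha,\beta,\alpha\pm\beta$ are nonzero, and rescale each of the four arguments. We obtain
\[
g\Big(e_1+\frac{\epsilon}{\alpha}e_0,\ e_2+\frac{\epsilon}{\beta}e_0,\ e_1+\frac{\epsilon}{\alpha-\beta}e_0,\ e_2+\frac{\epsilon}{\alpha+\beta}e_0\Big)=0.
\]
Differentiate at $\epsilon=0$. The rational functions $1/\alpha$, $1/\beta$, $1/(\alpha-\beta)$ and $1/(\alpha+\beta)$ have distinct poles, so they are linearly independent. Hence the four remaining partial derivatives of $g$ vanish at $z$, proving the claim.

Suppose now that $N_A^rN_B^sp=\sum_kg_k\bar g_k$, with multihomogeneous $g_k$. The claim applies to every $g_k$ and every $\bar g_k$, so the right-hand side vanishes to order at least four at $z$. Evaluate both sides at
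\[
v=e_1+\epsilon e_0,\qquad\hat v=e_2+\epsilon e_0,\qquad w=e_1+\epsilon e_2,\qquad\hat w=e_2.
\]
Here $w_0=\hat w_0=0$, so $p=v_0\hat v_0(w_1\hat w_1+w_2\hat w_2)=\epsilon^3$. The multiplier is nonzero at $\epsilon=0$. Thus the left-hand side has order exactly three, a contradiction.

The last assertion follows from Remark \ref{rmk:ops}(1), because the coefficient of $v_1\bar v_2$ in $\|T_t^{-1}v\|^2$ is $-t$.
\end{proof}

\begin{remark}\label{rmk:filter}
The filter is essential. Put $\sigma=|w_1|^2+|w_2|^2$, $k_1=\bar w_0w_1+w_0\bar w_2$ and $k_2=\bar w_0w_2-w_0\bar w_1$. Then $|k_1|^2+|k_2|^2=2|w_0|^2\sigma$, and the second line of \eqref{eq:p33} equals $-2\Re[v_0(\bar v_1k_1+\bar v_2k_2)]$. It follows that
\[
\|w\|^2p=\big|\sigma v_0-\bar k_1v_1-\bar k_2v_2\big|^2+|k_1v_2-k_2v_1|^2+\frac12\sum_{i=1}^2\big|2|w_0|^2v_i-k_iv_0\big|^2 .
\]
So $p$ itself is certified at level $(1,2)$. Unlike the block-positive cone, the cone of certified witnesses is therefore not invariant under local filters, however close they are to the identity.
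\end{remark}

\subsection{A qubit and a ququart}
For $v\in\C^2$ and $w\in\C^4$, let
\begin{equation}\label{eq:p24}
\begin{split}
q(v,w)={}&15\|v\|^2\big(|w_0|^2+|w_3|^2\big)+\big(|v_0|^2+9|v_1|^2\big)|w_1|^2+\big(9|v_0|^2+|v_1|^2\big)|w_2|^2\\
&-2\Re\big[\bar v_0v_1(15w_0\bar w_1+2w_1\bar w_2+15w_2\bar w_3)\big].
\end{split}
\end{equation}
The matrix of $q(v,\cdot)$ is tridiagonal, as for Woronowicz's map \cite{Wor76b}. The coefficients are chosen so that $q$ has two circles of zeros whose $w$-components, once complexified, are tangent.

\begin{lemma}\label{lem:24}
The form $q$ is nonnegative. For both values $x=(\sqrt5\pm1)/2$ and every $\xi$ with $|\xi|=1$, it vanishes at
\[
v=(1,x\xi),\qquad w=a_x(\xi):=\big(1,\ \sqrt5\,\xi,\ \sqrt5\,x^3\xi^2,\ x^3\xi^3\big).
\]
\end{lemma}
\begin{proof}
Replacing all coordinates by their moduli does not increase $q$. It is therefore enough to consider $v=(1,x)$ and $w$ real. With $P=1-5x^2+9x^4$ and $Q=9-5x^2+x^4$, completing squares gives
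\[
(1+x^2)\,q=15\big((1+x^2)w_0-xw_1\big)^2+15\big((1+x^2)w_3-xw_2\big)^2+\big[Pw_1^2-4x(1+x^2)w_1w_2+Qw_2^2\big].
\]
The bracket is nonnegative, because $P>0$ and
\[
PQ-4x^2(1+x^2)^2=9\,(1-3x^2+x^4)^2.
\]

For the two stated values of $x$ we have $1+x^2=\sqrt5\,x$, and so $1-3x^2+x^4=0$. The first two squares then vanish at $w=a_x(1)$. The bracket becomes $\big(Pw_1-2x(1+x^2)w_2\big)^2/P$. It vanishes too, since $w_2=x^3w_1$ and
\[
P-2x^4(1+x^2)=(1-2x^2)(1-3x^2+x^4)=0.
\]
Finally, $q$ is invariant under the substitution $v_j\mapsto\xi^jv_j$, $w_j\mapsto\xi^jw_j$.
\end{proof}

\begin{theorem}\label{thm:24}
Let $N$ be a Hermitian form on $\C^4$ with $N(e_0,e_3)\neq0$. Then $N(w)^sq(v,w)$ is not SOS for any $s\geq0$.

In particular, let $T_tw=(w_0+tw_3,w_1,w_2,w_3)$ with $t\in\R\setminus\{0\}$. The witness with form $q(v,T_tw)$ is not certified by the DPS hierarchy.
\end{theorem}
\begin{proof}
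Suppose that $N^sq=\sum_k|g_k|^2$, with multihomogeneous $g_k$. Each $g_k$ is linear in $v$ or in $\bar v$. After conjugating if necessary, we can write $g_k=h_k(w,\bar w)v_0+l_k(w,\bar w)v_1$. Fix $k$ and drop it from the notation.

Let $b_x(\xi)=(x^{-3}\xi^3,\ \sqrt5\,x^{-3}\xi^2,\ \sqrt5\,\xi,\ 1)$. For $|\xi|=1$ and $\eta=1/\xi$,
\[
\big(a_x(\xi),\overline{a_x(\xi)}\big)=\big(a_x(\xi),\ x^3\xi^{-3}b_x(\xi)\big)=\big(x^3\xi^3b_x(\eta),\ a_x(\eta)\big).
\]
The polynomial $g$ vanishes on the two circles of Lemma \ref{lem:24}. By multihomogeneity, for both values of $x$,
\begin{equation}\label{eq:two}
(h+x\xi\,l)\big(a_x(\xi),b_x(\xi)\big)=0,\qquad(\eta\,h+x\,l)\big(b_x(\eta),a_x(\eta)\big)=0.
\end{equation}
These hold on the unit circle, hence identically in $\xi$ and $\eta$. The key point is that the expansions
\[
a_x(\xi)=e_0+\sqrt5\,\xi e_1+O(\xi^2),\qquad b_x(\xi)=e_3+\sqrt5\,\xi e_2+O(\xi^2)
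\]
do not depend on $x$ up to first order.

The first identity in \eqref{eq:two}, at $\xi=0$, gives $h(e_0,e_3)=0$. The linear term of the second identity gives $h(e_3,e_0)+xc=0$, where $c$ is a directional derivative of $l$ at $(e_3,e_0)$ that does not depend on $x$. This holds for two distinct values of $x$, so $h(e_3,e_0)=0$. Therefore both $h$ and $\bar h$ vanish at $(e_0,e_3)$.

Now put $v=e_0$ in the certificate and polarize:
\[
N(w,\hat w)^s\big(15w_0\hat w_0+w_1\hat w_1+9w_2\hat w_2+15w_3\hat w_3\big)=\sum_kh_k\bar h_k .
\]
At $w=e_0+\epsilon e_3$, $\hat w=e_3$, the right-hand side is $O(\epsilon^2)$. The left-hand side is $15N(e_0,e_3)^s\epsilon+O(\epsilon^2)$, a contradiction. The last assertion follows from Remark \ref{rmk:ops}(1).
\end{proof}

\section{Extensions of a qubit}\label{sec:qubit}

We use the following matrix version of Scheiderer's theorem on compact surfaces \cite{Sch06}. It is the case of the sphere in \cite[Theorem 3.1]{DKMV26}.

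\begin{theorem}[Dritschel, Klep, McCullough, Vol\v{c}i\v{c}]\label{thm:DKMV}
Let $F$ be a Hermitian matrix polynomial in three real variables that is positive semidefinite on the unit sphere $S^2$. Then there is a rectangular complex matrix polynomial $B$ with $F=B^*B$ on $S^2$.
\end{theorem}

\begin{theorem}\label{thm:qubit}
For every $m$, each witness on $\C^m\otimes\C^2$ belongs to $(\Ext^{(1,s)}_{m,2})^\circ$ for some $s$.
\end{theorem}
\begin{proof}
Let $x(w)=\big(\la w|\sigma_k|w\ra/\|w\|^2\big)_{k=1}^3$ be the Bloch vector of $w\neq0$, where the $\sigma_k$ are the Pauli matrices. Since $|w\ra\la w|/\|w\|^2$ is affine in $x(w)$, we have
\[
p_W(v,w)=\|w\|^2\,\la v|F(x(w))|v\ra
\]
for a Hermitian matrix polynomial $F$ of degree at most one. As $x(w)$ covers $S^2$ and $W$ is a witness, $F$ is positive semidefinite on $S^2$. Take $B$ as in Theorem \ref{thm:DKMV}, of degree at most $d$ with $d\geq1$. Then $G(w)=\|w\|^{2d}B(x(w))$ is polynomial in $(w,\bar w)$, and
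\[
\|w\|^{4d-2}p_W(v,w)=\|G(w)v\|^2.
\]
Lemma \ref{lem:dual} applies with $s=2d$.
\end{proof}

In particular, the witness of Theorem \ref{thm:24} is certified by extending its qubit, but never by extending its ququart.

\begin{proof}[Proof of Theorem \ref{thm:main}, parts (1) and (2)]
If $n=2$, both hierarchies are exhaustive by Theorem \ref{thm:qubit}. If $m=2$, the two-sided hierarchy is exhaustive by the same theorem with the systems exchanged. If $(m,n)=(2,3)$, every witness is decomposable \cite{Wor76a}, so it is certified at level $(1,1)$.

If $m,n\geq3$, neither hierarchy is exhaustive, by Theorem \ref{thm:33} and Remark \ref{rmk:ops}(2). If $m=2$ and $n\geq4$, the DPS hierarchy is not exhaustive, by Theorem \ref{thm:24} and the same remark. This covers all cases.
\end{proof}

\section{Complete graph extendibility}\label{sec:bosonic}

By Lemma \ref{lem:dual}, we must decide for which $n$ every nonnegative form of bidegree $(2,2)$ on $\C^n$ becomes SOS after multiplication by a power of $\|x\|^2$.

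\subsection{Dimension four and above}

\begin{proposition}\label{prop:bos4}
With indices taken modulo $3$, let
\[
f(x)=\sum_{j=0}^2\Big(|x_j|^4+28\,|x_jx_{j+1}|^2-30\Im\big(\bar x_j^2x_{j+1}^2\big)\Big).
\]
Then $f$ is nonnegative and is not SOS. Regarded as a form on $\C^n$ with $n\geq4$, it is not certified by the complete graph hierarchy.
\end{proposition}
\begin{proof}
Put $r_j=|x_j|^2$ and $\delta_j=2\arg x_{j+1}-2\arg x_j-\pi/2$. Then
\[
f=\sum_jr_j^2-2\sum_jr_jr_{j+1}+30\sum_jr_jr_{j+1}(1-\cos\delta_j).
\]
Since $\delta_0+\delta_1+\delta_2\equiv\pi/2\pmod{2\pi}$, some $j$ has $\cos\delta_j\leq\sqrt3/2$. As $30(1-\sqrt3/2)>4$, this gives $f\geq(r_j+r_{j+1}-r_{j+2})^2\geq0$.

The form $f$ vanishes at the six points $e_j\pm e^{\mathrm i\pi/4}e_{j+1}$. Let $g$ be a multihomogeneous quadratic polynomial vanishing at these points, and put $a_j=g(e_j)$. Add the two equations given by the two signs. We get $a_j+\kappa a_{j+1}=0$ for all $j$, where $\kappa$ is $\mathrm i$, $1$ or $-\mathrm i$ according as $g$ has bidegree $(2,0)$, $(1,1)$ or $(0,2)$. In each case $(-\kappa)^3\neq1$, so $a_0=0$. Since $f(e_0)=1$, the form $f$ is not SOS.

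Finally, suppose that $\|x\|^{2k}f$ is SOS on $\C^n$ with $n\geq4$. Put $x=(x_0,x_1,x_2,\tau,0,\dots,0)$ with $\tau$ real. Each polynomial being squared has degree at most $k$ in $\tau$. Comparing the coefficients of $\tau^{2k}$ shows that $f$ is SOS, a contradiction.
\end{proof}

\subsection{A Hessian criterion for sums of squares}
Let $A$ be a Noetherian local $\R$-algebra. By an \emph{ordered residue field} of $A$ we mean the residue field at some prime ideal, together with an ordering. An element is \emph{psd} if it is nonnegative in every ordered residue field, and \emph{totally positive} if it is positive in every one. For $\phi\in A$, let $\fr(\phi)$ be the intersection of the primes that contain $\phi$ and whose residue field can be ordered. We need four results of Scheiderer.
\begin{enumerate}
\renewcommand{\labelenumi}{(S\arabic{enumi})}
\item A totally positive element of $A$ is a sum of squares \cite[Corollary 2.4]{Sch01}.
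\item If $A$ is regular of dimension two, every psd element is a sum of squares \cite[Theorem 4.8]{Sch01}.
\item If $\phi$ is psd and is a sum of squares modulo every power of $\fr(\phi)$, then it is a sum of squares in $A$ \cite[Theorem 2.5]{Sch01}.
\item Let $X$ be an affine real variety with $X(\R)$ compact, and let $\phi\in\R[X]$ be nonnegative on $X(\R)$. If $\phi$ is a sum of squares in $\R[X]_\fm$ for every maximal ideal $\fm$, real or not, then it is a sum of squares in $\R[X]$ \cite[Theorem 2.8]{Sch06}.
\end{enumerate}

Two results close to the next one appear in \cite{Ben22}. One treats Hessians of corank at most two in formal power series rings. The other works in the local rings of a variety, and assumes that the Zariski closure of the real zero set is smooth with nondegenerate normal Hessian. We need a statement in the local rings that allows arbitrary zero sets.

\begin{proposition}\label{prop:corank}
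Let $X$ be a smooth affine real variety of pure dimension $d\geq2$ with $X(\R)$ compact, and let $\phi\in\R[X]$ be nonnegative on $X(\R)$. Suppose that the Hessian of $\phi$ has rank at least $d-2$ at every point of $X(\C)$ where $\phi$ and $d\phi$ vanish. Then $\phi$ is a sum of squares in $\R[X]$.
\end{proposition}
\begin{proof}
By (S4), it suffices to work in $A=\R[X]_\fm$ for a maximal ideal $\fm$. Let $z\in X(\C)$ lie above $\fm$, and write $c=d-2$ and $\fr=\fr(\phi)$.

\smallskip\noindent\underline{\emph{Choice of a surface}}.
Let $\partial,\partial_1,\dots,\partial_c$ be derivations of $\R[X]$. At a real zero of $\phi$, the function $\partial\phi$ vanishes, and the matrix $H=(\partial_i\partial_j\phi)$ is symmetric and positive semidefinite. By the Artin--Lang theorem \cite[Section 7.2]{BCR98}, $\phi$ is psd in $A$, and these two statements also hold in every ordered residue field of $A$ in which $\phi$ vanishes.

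If there is no such field, then $\phi$ is totally positive and (S1) applies. So assume there is one. Then $\fr\subseteq\fm$, and $\fr$ contains $\phi$ and all the $\partial\phi$. By hypothesis, the Hessian at $z$ has rank at least $c$.

The derivations of $\R[X]$ span the tangent space at $z$ over $\C$, and a nonzero complex polynomial cannot vanish at all real arguments. Hence we can choose $\partial_1,\dots,\partial_c$ so that $H$ is invertible at $z$, and therefore over $A$. Put
\[
u_j=\partial_j\phi,\qquad I=(u_1,\dots,u_c)\subseteq\fr .
\]
Since $H_{ij}=\partial_iu_j$ is invertible, the $u_j$ are linearly independent in $\fm A/\fm^2A$. Thus $A/I$ is regular of dimension two. By (S2), there are $g_k\in A$ with $\phi\equiv\sum_kg_k^2\pmod I$.

\smallskip\noindent\underline{\emph{Lifting to second order}}.
Replace each $g_k$ by $g_k-\sum_ja_{kj}u_j$, where the $a_{kj}\in A$ solve $\sum_jH_{ij}a_{kj}=\partial_ig_k$. This does not change $g_k$ modulo $I$, and it achieves $\partial_ig_k\in I$ for all $i$.

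Let $\psi=\phi-\sum_kg_k^2$. Then $\psi\in I$ and $\partial_i\psi=u_i-2\sum_kg_k\partial_ig_k\in I$. Write $\psi=\sum_jb_ju_j$. Modulo $I$ we have $\partial_i\psi\equiv\sum_jH_{ij}b_j$, so every $b_j$ lies in $I$. Consequently
\begin{equation}\label{eq:split}
\phi=\sum_kg_k^2+u^\top Mu
\end{equation}
for a symmetric matrix $M$ over $A$.

\smallskip\noindent\underline{\emph{Positivity of the remainder}}.
Equation \eqref{eq:split} shows that $\sum_kg_k^2\in\fr$. By the definition of $\fr$, each $g_k$ then lies in $\fr$. Apply $\partial_i\partial_j$ to \eqref{eq:split}. Since $g_k$, $\partial_ig_k$ and $u_j$ all lie in $\fr$, we get $H\equiv2HMH^\top\pmod\fr$, that is,
\[
2M\equiv(H^\top)^{-1}\pmod\fr.
\]
So $M$ is invertible over $A$, and it is positive definite in every ordered residue field of $A/\fr$.

Diagonalize $M$ over the local ring $A$. This gives $u^\top Mu=\sum_i\alpha_i\ell_i^2$ with $\alpha_i,\ell_i\in A$, where each $\alpha_i$ is totally positive in $A/\fr$, and hence in $A/\fr^N$ for every $N\geq1$. By (S1), each $\alpha_i$ is a sum of squares modulo $\fr^N$. By \eqref{eq:split}, so is $\phi$. Now (S3) finishes the proof.
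\end{proof}

\subsection{Dimensions two and three}
For $n=3$ we shall apply Proposition \ref{prop:corank} with $d=4$. It remains to understand the forms that violate its hypothesis, and these turn out to be SOS without any multiplier. We use the non-strict form of Finsler's lemma (see \cite{Mor93}), whose proof we recall.

\begin{lemma}\label{lem:finsler}
Let $Q_0,Q_1$ be real quadratic forms, with $Q_1$ indefinite and $Q_0\geq0$ on $\{Q_1=0\}$. Then $Q_0+\lambda Q_1\geq0$ for some $\lambda\in\R$.
\end{lemma}
\begin{proof}
Suppose $Q_1(y)=1$ and $Q_1(z)=-1$. The equation $Q_1(y+\tau z)=0$ has roots $\tau_-<0<\tau_+$ with product $-1$, and
\[
0\leq\tau_+Q_0(y+\tau_-z)-\tau_-Q_0(y+\tau_+z)=(\tau_+-\tau_-)\big(Q_0(y)+Q_0(z)\big).
\]
So we can choose $\lambda$ between $\sup_{Q_1=1}(-Q_0)$ and $\inf_{Q_1=-1}Q_0$.
\end{proof}

\begin{lemma}\label{lem:bos2}
Every nonnegative form of bidegree $(2,2)$ on $\C^2$ is SOS.
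\end{lemma}
\begin{proof}
Such a form is a real quadratic form $Q_0$ in the four quantities $t_0=\|x\|^2$ and $t_k=\la x|\sigma_k|x\ra$. Up to an overall sign, these quantities cover the zero set of $Q_1=t_0^2-t_1^2-t_2^2-t_3^2$. Apply Lemma \ref{lem:finsler} and write $Q_0+\lambda Q_1$ as a sum of squares of linear forms.
\end{proof}

\begin{proposition}\label{prop:degenerate}
Let $f$ be a nonnegative form of bidegree $(2,2)$ on $\C^3$. Suppose that at some point $z\in\mathbb P^2\times\mathbb P^2$ the polarization of $f$ vanishes, together with its differential, and has a Hessian of rank at most one. Then $f$ is SOS.
\end{proposition}
\begin{proof}
Write $z=([a],[\bar b])$. The hypothesis and the conclusion are invariant under linear changes of the variable $x$. There are two cases.

\smallskip\noindent\underline{\emph{The vectors $a$ and $b$ are proportional}}.
We may take $a=b=e_0$. Decompose $f(1,y)=f_2+f_3+f_4$ by degree in $(y,\bar y)$, where $y\in\C^2$. The cubic $f_3$ has only terms of bidegrees $(2,1)$ and $(1,2)$, and $f_4$ has bidegree $(2,2)$. The form $f_2$ is nonnegative of rank at most one. So $f_2=\ell^2$, where $\ell=2\Re L$ for a complex linear form $L$.

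On the kernel of $\ell$ we have $\tau^3f_3+\tau^4f_4\geq0$ for all real $\tau$, so $f_3$ vanishes there. If $L=0$, then $f=f_4(x_1,x_2)$ and Lemma \ref{lem:bos2} applies.

Otherwise $f_3=2\ell h$ for a real quadratic form $h$. Since $f_3$ has no term of bidegree $(3,0)$, the form $h$ has no term of bidegree $(2,0)$, so it is Hermitian. Thus
\[
f(1,y)=(\ell+h)^2+Q,\qquad\text{where }Q=f_4-h^2\text{ has bidegree }(2,2).
\]
If $L(y)\neq0$, there is a complex $\tau\neq0$ with $(\ell+h)(\tau y)=0$. Indeed, take $\tau=-2\overline{L(y)}/h(y)$ when $h(y)\neq0$, and $\tau=\mathrm i\overline{L(y)}$ when $h(y)=0$. Then $|\tau|^4Q(y)=f(1,\tau y)\geq0$. By density $Q\geq0$, so $Q$ is SOS by Lemma \ref{lem:bos2}. Hence
\[
f=\big(2\Re(\bar x_0L)+h\big)^2+Q
\]
is SOS, where $L$, $h$ and $Q$ are evaluated at $(x_1,x_2)$.

\smallskip\noindent\underline{\emph{The vectors $a$ and $b$ are independent}}.
We may take $a=e_1$ and $b=e_2$. In the chart $x_1=\hat x_2=1$, the quadratic part of $f$ at $z$ is a square,
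\[
(\alpha x_0+\beta x_2+\gamma\hat x_0+\delta\hat x_1)^2 .
\]
Here $\beta^2=f(e_2)\geq0$ and $\delta^2=f(e_1)\geq0$, so $\beta$ and $\delta$ are real. Consider the Hermitian form
\[
h=\delta|x_1|^2+\beta|x_2|^2+2\Re(\alpha x_0\bar x_2+\gamma x_1\bar x_0).
\]
Its polarization vanishes at $z$, with linear part $\alpha x_0+\beta x_2+\gamma\hat x_0+\delta\hat x_1$. So $f-h^2$ vanishes to order at least three at $z$.

A monomial $x^\mu\hat x^\nu$ of bidegree $(2,2)$ has order $4-\mu_1-\nu_2$ at $z$. Every monomial of $f-h^2$ therefore satisfies $\mu_1+\nu_2\leq1$. As $f-h^2$ is real-valued, it also satisfies $\nu_1+\mu_2\leq1$. Passing to the chart $x=(1,y)$, we conclude that
\[
f(1,y)=h(y)^2+R(y),
\]
where $R$ is a real polynomial of degree at most two on $\C^2=\R^4$.

We claim that, for some $\lambda\in\R$,
\begin{equation}\label{eq:lambda}
R+2\lambda h-\lambda^2\geq0\quad\text{on }\R^4,
\end{equation}
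provided that the quadratic part $h_2$ of $h(y)=h_2(y)+h_1(y)$ is nonzero. To see this, consider the following quadratic forms in $(y,s,t)\in\R^6$:
\[
Q_0=t^2+s^2R(y/s),\qquad Q_1=h_2(y)-s\big(t-h_1(y)\big).
\]
The form $Q_1$ is indefinite. If $Q_1=0$ and $s=1$, then $t=h(y)$ and $Q_0=f(1,y)\geq0$. So $Q_0\geq0$ at all zeros of $Q_1$ with $s\neq0$.

These zeros are dense in $\{Q_1=0\}$. Indeed, given a zero with $s=0$, first perturb $t$ so that $t\neq h_1(y)$. Then perturb $y$ so that $h_2(y)\neq0$, and solve for $s$. By Lemma \ref{lem:finsler}, $Q_0+2\lambda Q_1\geq0$ for some $\lambda$. Setting $s=1$ and $t=\lambda$ yields \eqref{eq:lambda}.

A nonnegative polynomial of degree at most two is a sum of squares of real affine functions. If $h_2\neq0$, we apply this to the second term of
\[
f(1,y)=(h-\lambda)^2+(R+2\lambda h-\lambda^2).
\]
If $h_2=0$, we apply it to $f(1,y)$ itself. The function $h-\lambda$, and every real affine function of $y$, is the restriction to $x_0=1$ of a Hermitian form on $\C^3$. By homogeneity, $f$ is a sum of squares of Hermitian forms.
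\end{proof}

\begin{theorem}\label{thm:bos3}
For every nonnegative form $f$ of bidegree $(2,2)$ on $\C^3$, there is $k\geq0$ such that $\|x\|^{2k}f$ is SOS.
\end{theorem}
\begin{proof}
Let $X$ be the real variety with complex points
\[
X(\C)=\Big\{([x],[\hat x])\in\mathbb P^2\times\mathbb P^2:\sum_ix_i\hat x_i\neq0\Big\}
\]
and complex conjugation $([x],[\hat x])\mapsto([\overline{\hat x}],[\bar x])$. It is smooth of dimension four. It is affine, being the complement of a hyperplane section in the Segre embedding. Its real points form the compact space $\C\mathbb P^2$. The ring $\R[X]$ consists of the quotients $g/\|x\|^{2j}$, where $g$ is real-valued of bidegree $(j,j)$.

Put $\phi=f/\|x\|^4\in\R[X]$. Suppose that at some point of $X(\C)$ both $\phi$ and $d\phi$ vanish and the Hessian has rank at most one. The denominator is nonzero there, so the same holds for $f$, and $f$ is SOS by Proposition \ref{prop:degenerate}.

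If there is no such point, Proposition \ref{prop:corank} gives $\phi=\sum_i(g_i/\|x\|^{2j})^2$, with a common exponent $j\geq1$. Then $\|x\|^{4j-4}f=\sum_ig_i^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part (3)]
Combine Lemma \ref{lem:dual} with Lemma \ref{lem:bos2} for $n=2$, Theorem \ref{thm:bos3} for $n=3$, and Proposition \ref{prop:bos4} for $n\geq4$.
\end{proof}

\section{Discussion and open problems}

Theorem \ref{thm:main} can be read as a statement about optimization. Let $H$ be an observable and let $\mu$ be its maximum over separable states. Each level of a hierarchy gives a semidefinite upper bound on $\mu$, and this bound is exact precisely when $\mu I-H$ lies in the dual cone of that level. In the exhaustive cases the bounds therefore become exact after finitely many steps, for every $H$. In all other cases we have exhibited a single witness that detects entangled states at every level.

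Our positive results give no bound on the level. On $\C^m\otimes\C^2$ with $m\geq4$, no bound independent of the witness exists \cite{Faw21}. It would be useful to have one in terms of the geometry of the zero set. The role of filters also deserves further study.

\begin{question}
The form \eqref{eq:p33} is certified, but some of its filterings are not. Is there a $3\otimes3$ witness none of whose invertible local filterings is certified by the two-sided hierarchy?
\end{question}

\begin{question}
What is the analogue of Theorem \ref{thm:main} for three or more parties? In particular, is every three-qubit witness of full separability certified when all three qubits are extended?
\end{question}

\end{document}
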